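\documentclass[envcountsame,fleqn]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\DeclareMathOperator*{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Prob}{Pr}
\newcommand{\rew}{\mathit{rew}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\AllP}{\forall\mathsf{P}}
\newcommand{\ExP}{\exists\mathsf{P}}
\newcommand{\M}{\mathcal{M}}

\title{Short Proofs for Quantile Queries in\\ Markov Reward Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A quantile query asks for the least budget with which a target can be
reached with a prescribed probability. For Markov decision processes
with nonnegative rewards, Ummels and Baier showed that qualitative
queries can be evaluated in strongly polynomial time, that quantitative
queries of all types but one can be evaluated in exponential time, and
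that pseudo-polynomially many arithmetic operations suffice on Markov
chains.

We derive all of these results from two equations and one concavity
estimate, using only textbook facts about reachability without rewards.
One more paragraph gives an exponential-time algorithm for the
remaining type of query.
\end{abstract}

\section{Introduction}

In a Markov decision process (MDP) with rewards, every run consumes a
resource such as time or energy. A model checker is usually given a
budget~$r$ and computes the best or worst probability of reaching a
target within that budget. A \emph{quantile query} gives the probability
and asks for the budget. For example, the value of
$\AllP_{>0.99}(\mathit{busy}\U_{\le ?}\mathit{done})$ is the least budget
that, under every scheduler, lets a job finish with probability above
$0.99$.

Ummels and Baier \cite[Theorems 6, 11, 14 and 16]{UB} established the
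basic complexity bounds for such queries. Their proof has several
separate parts. A greedy algorithm handles the thresholds $0$ and~$1$;
it is verified by an induction in one direction and a minimal
counterexample in the other. Two convergence lemmas, for maximal and for
minimal probabilities, bound the quantile. Both need care with runs that
eventually stop earning rewards. A threshold equal to the maximal
reachability probability is handled by a reduction to a second MDP,
whose correctness takes an appendix. Markov chains are treated by a
further family of identities.

Later work has mostly built on these results. Baier et al.\ \cite{BDDKK}
split the linear program of \cite{UB} into smaller ones. Hahn and
Hartmanns \cite{HH} replace the reward-free part of an MDP by one
transition per memoryless scheduler. Haase and Kiefer \cite{HK} prove
lower bounds. They also bound the quantile for thresholds below~$1$,
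assuming that every scheduler reaches the target almost surely, and
refer to \cite{UB} for the threshold~$1$.

Our aim is a short proof of the results of \cite{UB} in their original
generality. In particular, cycles without reward are allowed, and the
target need not be reached almost surely.

\subsubsection*{Contributions.}
We first separate paying from choosing, so that each state with positive
reward has a single successor. The optimal probabilities then satisfy two
equations (Lemma~\ref{lem:eq}). Asking which terms in these equations
equal $0$ or~$1$ gives the qualitative algorithm, verified by a single
invariant. Asking which terms have reached their limit settles the
extremal threshold, with no reduction. For a Markov chain, the equations
are a linear recurrence.

One convergence lemma replaces the two of \cite{UB}. It counts steps
instead of rewards, so reward-free runs play no role, and it obtains the
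rate from the concavity of the Bellman operator.

Finally, the same arguments cover $\AllP_{\ge p}$ when $p$ is the
minimal reachability probability, a case left open in \cite{UB}. The
other results do not depend on this extension.

Several ideas are borrowed. The greedy scheme, which goes back to
Dijkstra \cite{Dij}, and the plan of bounding the quantile and then
searching for it are those of \cite{UB}. Our second equation is the
principle behind the scheduler enumeration of \cite{HH}. The bound in
\cite{HK} is also a number of steps times the largest reward, and Haddad
and Monmege \cite{HM} obtain a geometric rate for value iteration after
removing end components. The concavity step is classical in the theory
of monotone operators \cite{Kra,Du}. Varonka and Watanabe \cite{VW}
decide whether value iteration reaches its limit in an MDP without end
components by tracking optimal actions and exact coordinates;
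Lemmas~\ref{lem:max} and~\ref{lem:min} apply this idea to budgets.
Repeated squaring for time-bounded properties appears in \cite{HJ}.

\subsubsection*{Outline.}
Section~\ref{sec:prelim} lists the facts we use, and
Sect.~\ref{sec:queries} defines the queries and proves the two equations.
Qualitative and quantitative queries are the subjects of
Sects.~\ref{sec:qual} and~\ref{sec:quant}.
Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

An MDP $\M$ has a finite set $S$ of states, each labelled with a set of
atomic propositions. A state~$s$ has a reward $\rew(s)\ge0$ and a finite
nonempty set $\Act(s)$ of actions. Each $\alpha\in\Act(s)$ determines a
probability distribution $\delta(s,\alpha,\cdot)$ on~$S$. We write
$|\delta|$ for the number of transitions with positive probability, and
$|\M|$ for the length of the binary encoding of~$\M$ when its data are
rational. A \emph{Markov chain} has one action in each state.

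A \emph{scheduler}~$\sigma$ maps each nonempty finite sequence of states
to an action of its last state. It is \emph{memoryless} if it looks only
at that state. With an initial state~$s$, it induces a probability
measure $\Prob_s^\sigma$ on paths. For $X,Y\subseteq S$, a path
$s_0s_1\ldots$ satisfies $X\U Y$ if there is a $k$ with $s_k\in Y$ and
$s_0,\dots,s_{k-1}\in X$. It satisfies $X\U_{\le r}Y$ if $k$ can be
chosen so that also $\sum_{i<k}\rew(s_i)\le r$. In these formulas, a
proposition stands for the set of states it labels, and a state for the
corresponding singleton. A state~$s$ satisfies $\AllP_{\bowtie p}\,\psi$
(respectively $\ExP_{\bowtie p}\,\psi$) if $\Prob_s^\sigma(\psi)\bowtie p$
for all (respectively some) schedulers~$\sigma$.

We use three standard facts \cite[Chapter~10]{BK}, none of which involves
rewards. Let $\opt\in\{\min,\max\}$ and
$q(s)=\opt_\sigma\Prob_s^\sigma(X\U Y)$.
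\begin{description}
\item[(F1)] One memoryless scheduler attains $q(s)$ for all~$s$. If the
transition probabilities are rational, $q$~can be computed in polynomial
time. In particular, its entries are rationals of polynomial length.
\item[(F2)] The sets $\{s:q(s)>0\}$ and $\{s:q(s)=1\}$ can be computed by
graph analysis in time $O(|\delta|)$, except that the second takes time
$O(|S|\cdot|\delta|)$ if $\opt=\max$.
\item[(F3)] For disjoint $X$ and $Y$, define the \emph{Bellman operator}
on $[0,1]^X$ by
\[
(Fy)(s)=\opt_{\alpha\in\Act(s)}\Bigl(\sum_{t\in Y}\delta(s,\alpha,t)
+\sum_{t\in X}\delta(s,\alpha,t)\,y(t)\Bigr).
\]
Then $(F^j0)(s)$ is the optimal probability of satisfying $X\U Y$ within
$j$~steps. The vectors $F^j0$ increase to the restriction of $q$ to~$X$,
which is a fixed point of~$F$.
\end{description}

\section{Quantile queries}\label{sec:queries}

A \emph{quantile query} is an expression $\varphi=Q(a\U_{\le?}b)$, where
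$a$ and $b$ are propositions and $Q$ is $\ExP_{\bowtie p}$ or
$\AllP_{\bowtie p}$, with $p\in[0,1]$ and ${\bowtie}\in\{<,\le,\ge,>\}$.
Substituting $r$ for the question mark gives a formula $\varphi[r]$. The
\emph{value} $\val(s)$ is the infimum of
$\{r\in\mathbb{R}:s\models\varphi[r]\}$ if ${\bowtie}\in\{\ge,>\}$, and
its supremum otherwise. Evaluating~$\varphi$ means computing the values
of all states.

Negation exchanges the two quantifiers and turns upper probability bounds
into lower ones. The supremum of a downward closed set of reals is the
infimum of its complement. So it suffices to treat comparisons
${\rhd}\in\{\ge,>\}$. We also discard the bounds ${\ge}\,0$ and ${>}\,1$,
for which all values are $-\infty$ and~$\infty$, respectively.

Let $\opt=\max$ for an existential query and $\opt=\min$ for a universal
one. For $r\in\mathbb{R}\cup\{\infty\}$, put
\[
x_r(s)=\opt_\sigma\Prob_s^\sigma(a\U_{\le r}b),\qquad q=x_\infty .
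\]
If $r$ is finite, only finitely many sums of rewards are at most~$r$.
Recording the accumulated reward in the state, and moving to a trap once
it exceeds~$r$, therefore gives a finite MDP. In this \emph{unfolding},
$a\U_{\le r}b$ is an ordinary until property, so the optimum is attained
by (F1). The same finiteness shows that $r\mapsto x_r(s)$ is a
nondecreasing, right-continuous step function. It vanishes for $r<0$.
Hence all values are nonnegative, and for real~$r$,
\[
s\models\varphi[r]\iff x_r(s)\rhd p\iff\val(s)\le r .
\]

Let $B$ be the set of states labelled~$b$, and $A$ the set of states
labelled~$a$ but not~$b$. For $r\ge0$, the vector $x_r$ is $1$ on~$B$ and
$0$ outside $A\cup B$. Partition $A$ into the set~$Z$ of states with
reward zero and the set~$T$ of \emph{toll states}, which have positive
reward.

We may assume that \emph{each toll state~$t$ has a single action, leading
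with probability~$1$ to a state~$t^+$}. To arrange this, add a new state
$t^+$ to~$Z$, move the actions and outgoing transitions of~$t$ to~$t^+$,
and let $t$ lead to~$t^+$. This only inserts a step without reward after
each visit to~$t$, so $x_r$ is unchanged on the old states. It at most
doubles $|S|$ and $|\delta|$, and it maps Markov chains to Markov chains.

For a scheduler~$\sigma$ and a vector $y\in[0,1]^S$, let
\[
L_s^\sigma(y)=\sum_{t\notin Z}\Prob_s^\sigma(Z\U t)\,y(t).
\]
The coefficients are nonnegative and sum to at most~$1$. From now on,
$\tau$~ranges over the finitely many memoryless schedulers.

\begin{lemma}\label{lem:eq}
For all $r\in\mathbb{R}\cup\{\infty\}$,
\begin{align}
x_r(t)&=x_{r-\rew(t)}(t^+) &&\text{for $t\in T$,}\label{eq:toll}\\
x_r(s)&=\opt_\tau L_s^\tau(x_r) &&\text{for $s\in S$.}\label{eq:free}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:toll} holds because a path from $t$ pays $\rew(t)$
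and continues from~$t^+$.

A path that never leaves $Z$ violates $a\U_{\le r}b$. Any other path
satisfies this formula exactly if its suffix from the first state
$t\notin Z$ does. After each prefix ending in such a first exit, a
scheduler can continue optimally from~$t$, independently of its other
choices. Thus $x_r(s)=\opt_\sigma L_s^\sigma(x_r)$. Now redirect each
$t\notin Z$ to a new goal state with probability $x_r(t)$, and to a trap
otherwise. Then $L_s^\sigma(x_r)$ is the probability of reaching the goal,
so memoryless schedulers suffice by (F1).\qed
\end{proof}

\section{Evaluating qualitative queries}\label{sec:qual}

In this section the bound ${\rhd}\,p$ is ${>}\,0$ or ${\ge}\,1$, and the
rewards are arbitrary nonnegative reals. For real $r\ge0$, let
$Y_r=B\cup\{t\in T:\val(t)\le r\}$.

\begin{lemma}\label{lem:qual}
Every toll state~$t$ has $\val(t)=\rew(t)+\val(t^+)$. For every state~$s$
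and real $r\ge0$, we have $\val(s)\le r$ if and only if
$s\models Q(Z\U Y_r)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:toll}. For the second, note that
$Y_r$ is the set of all $t\notin Z$ with $x_r(t)\rhd p$. The sum
$L_s^\tau(x_r)$ is positive exactly if it puts positive weight on positive
entries of~$x_r$. It equals~$1$ exactly if it puts weight~$1$ on entries
equal to~$1$. In both cases, $L_s^\tau(x_r)\rhd p$ is equivalent to
$\Prob_s^\tau(Z\U Y_r)\rhd p$. Now apply \eqref{eq:free} and (F1).\qed
\end{proof}

The lemma suggests computing the values in increasing order. In the
following algorithm, $\min\emptyset=\infty$.

\medskip\noindent
\begin{minipage}{\textwidth}
\textbf{Algorithm 1.} Evaluating a qualitative query $Q(a\U_{\le?}b)$.
\begin{tabbing}
\quad\=\quad\=\kill
\>$r\leftarrow0$; \ $v(s)\leftarrow\infty$ for all $s\in S$\\
\>\textbf{while} $r<\infty$ \textbf{do}\\
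\>\>$Y\leftarrow B\cup\{t\in T:\rew(t)+v(t^+)\le r\}$\\
\>\>$v(s)\leftarrow r$ for all $s$ with $v(s)=\infty$ and
    $s\models Q(Z\U Y)$\\
\>\>$r\leftarrow\min\{\rew(t)+v(t^+):t\in T\setminus Y\}$\\
\>\textbf{return} $v$
\end{tabbing}
\end{minipage}

\begin{theorem}\label{thm:qual}
Algorithm~1 evaluates qualitative queries in strongly polynomial time.
It takes $O(|S|\cdot|\delta|)$ steps, or $O(|S|^2\cdot|\delta|)$ steps
if $Q=\ExP_{\ge1}$.
\end{theorem}

\begin{proof}
We show that whenever the loop condition is tested,
\[
v(s)=\val(s)\text{ if }\val(s)<r,\qquad v(s)=\infty\text{ otherwise.}
\]
This is true initially, and for $r=\infty$ it says that $v=\val$.

Suppose it holds at the start of an iteration. A toll state with
$\val(t)\le r$ has $\val(t^+)<r$, so Lemma~\ref{lem:qual} shows that
$Y=Y_r$, and that the update of~$v$ enters exactly the states of
value~$r$. Let $w$ be the least value above~$r$, or $\infty$ if there is
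none. It remains to show that $r$ is set to~$w$. Each $t\in T\setminus Y$
has $\rew(t)+v(t^+)\ge\val(t)\ge w$. If $w<\infty$, then $Y_w\ne Y_r$ by
Lemma~\ref{lem:qual}, so some $t\in T\setminus Y$ has value~$w$. The value
of $t^+$ is below~$w$, hence at most~$r$, and has already been entered.
So $\rew(t)+v(t^+)=w$, as required.

Each iteration after the first enlarges~$Y$, so there are at most $|T|+1$
iterations. Each uses one graph analysis (F2) and $O(|S|)$ additions and
comparisons. Every finite number computed is a sum of at most $|T|+1$
rewards, and so has polynomial length for rational input.\qed
\end{proof}

\section{Evaluating quantitative queries}\label{sec:quant}

Now $p$ is arbitrary and all input numbers are rational. Multiplying the
rewards by a common denominator scales all values by that number and
increases the input size only polynomially. We therefore assume that
rewards, and hence finite values, are natural numbers. Let $n=|A|$, let
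$c$ be the largest reward in~$A$ (or $0$ if $A=\emptyset$), and let $m$ be
the largest denominator of a transition probability. Inequalities between
vectors are meant entrywise.

\begin{lemma}\label{lem:conv}
If $k\in\mathbb{N}$ and $r\ge kncm^n$, then $x_r\ge(1-e^{-k})\,q$.
\end{lemma}

\begin{proof}
It suffices to treat $\opt=\min$. Indeed, for $\opt=\max$, keep only the
actions of a memoryless scheduler that attains~$q$. This preserves~$q$,
does not increase~$x_r$, and leaves a Markov chain, where minimum and
maximum agree. Since $x_r=q$ outside~$A$, we restrict all vectors to~$A$.

Let $F$ be the Bellman operator for $A\U B$, and let $y_j=F^j0$. Since
$j$~steps in~$A$ cost at most~$jc$, we have $x_{jc}\ge y_j$. The support
of $Fy$ depends only on the support of~$y$. So the increasing supports of
the $y_j$ are constant from $j=n$ on, and $y_n$ has the same support as
the limit~$q$. By induction on~$j$, the nonzero entries of $y_j$ are at
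least~$m^{-j}$. Therefore $y_n\ge\theta q$, where $\theta=m^{-n}$.

Each coordinate of $F$ is a minimum of nondecreasing affine functions.
Hence $F$ is monotone and concave, and so is~$F^n$. If
$y_j\ge(1-\varepsilon)q$ with $\varepsilon\in[0,1]$, then
\[
y_{j+n}\ge F^n\bigl((1-\varepsilon)q+\varepsilon\cdot0\bigr)
\ge(1-\varepsilon)q+\varepsilon y_n
\ge\bigl(1-(1-\theta)\varepsilon\bigr)q .
\]
Start from $j=0$ and $\varepsilon=1$, and apply this $km^n$ times. We
arrive at $j=knm^n$ and $\varepsilon=(1-\theta)^{k/\theta}\le e^{-k}$.\qed
\end{proof}

Call a natural number \emph{short} if it can be computed from $\M$ and~$p$
in polynomial time. A short number has polynomial length, and so is at
most exponential.

\begin{lemma}\label{lem:below}
If $p<q(s)$, then $\val(s)$ is bounded by a short number.
\end{lemma}

\begin{proof}
Compute $q(s)$ by (F1), and take the least $k\ge1$ with
$2^{-k}\le q(s)-p$. Then $R=kncm^n$ is short, and Lemma~\ref{lem:conv}
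gives $x_R(s)\ge q(s)-e^{-k}>p$.\qed
\end{proof}

Since $x_r\le q$, the value of~$s$ is infinite unless $q(s)\rhd p$. So the
only case still lacking a bound is that of a non-strict query with
$p=q(s)$. Its value is the least $r$ such that $s$ belongs to
\[
E_r=\{s\in S:x_r(s)=q(s)\}\qquad(r\in\mathbb{Z}),
\]
or $\infty$ if there is no such~$r$. These sets increase with~$r$. We say
that a state \emph{enters at}~$r$ if it lies in $E_r\setminus E_{r-1}$.

\subsection{Existential queries}

\begin{lemma}\label{lem:max}
If $\opt=\max$, then no state enters later than~$nc$.
\end{lemma}

\begin{proof}
We have $L_s^\tau(x_r)\le L_s^\tau(q)\le q(s)$ for all~$\tau$, where the
second inequality is \eqref{eq:free} for~$q$. By \eqref{eq:free} for~$x_r$,
the state~$s$ lies in $E_r$ exactly if both inequalities are tight for
some~$\tau$. In other words, $s\in E_r$ if and only if \emph{some}~$\tau$
with $L_s^\tau(q)=q(s)$ satisfies
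\begin{equation}\label{eq:exact}
\{t\notin Z:\Prob_s^\tau(Z\U t)>0\}\subseteq E_r .
\end{equation}
For $r\ge0$, all states outside~$A$ lie in~$E_r$, so this criterion
depends on~$r$ only through $E_r\cap T$.

Consequently, if a state enters at $r>0$, then some toll state~$t$ enters
at~$r$. By \eqref{eq:toll}, $t^+$~enters at $r-\rew(t)$. Repeat this step
until the index is at most~$0$. The toll states encountered enter at
different indices and are therefore distinct. Hence
$r\le\sum_{t\in T}\rew(t)\le nc$.\qed
\end{proof}

\begin{theorem}\label{thm:ex}
Quantile queries with quantifier $\ExP_{>p}$ or $\ExP_{\ge p}$ can be
evaluated in exponential time.
\end{theorem}

\begin{proof}
For each state~$s$, compute~$q(s)$ and return $\infty$ unless
$q(s)\rhd p$. Otherwise, Lemma~\ref{lem:below} or~\ref{lem:max} provides a
short number~$R$ such that $\val(s)$ is infinite or at most~$R$. Compute
$x_0(s),\dots,x_R(s)$ by applying (F1) to the unfoldings, which have at
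most $(R+1)|S|+1$ states. Return the least $r\le R$ with $x_r(s)\rhd p$,
or $\infty$ if there is none. The time is polynomial in $R$ and the input
size.\qed
\end{proof}

The explicit bounds $kncm^n$ and $nc$ of \cite{UB} also follow, with $n$
counted before the states~$t^+$ are added. Lemma~\ref{lem:conv} does not
use these states, and adding them does not change $\sum_{t\in T}\rew(t)$.

\subsection{Universal queries}

For $\AllP_{>p}$, the condition $q(s)\rhd p$ means $p<q(s)$. So
Lemma~\ref{lem:below} and the search just described already give the
exponential-time bound of \cite{UB}. The next lemma is needed only for
the extension to $\AllP_{\ge p}$.

\begin{lemma}\label{lem:min}
If $\opt=\min$, there is a short number~$R$ such that no state enters
later than~$R$.
\end{lemma}

\begin{proof}
By \eqref{eq:free}, every difference $L_s^\tau(q)-q(s)$ is nonnegative.
By (F1), applied to $\M$ and to the Markov chain induced by~$\tau$, its
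length is bounded by a fixed polynomial $k=k(|\M|)$. So it is either $0$
or at least~$2^{-k}$. Let $r_0=kncm^n$ and $r\ge r_0$. If the difference
is positive, Lemma~\ref{lem:conv} gives
$L_s^\tau(x_r)\ge L_s^\tau(q)-2^{-k}\ge q(s)$. If it is zero, then
$L_s^\tau(x_r)\ge q(s)$ is equivalent to \eqref{eq:exact}. Hence, by
\eqref{eq:free}, $s\in E_r$ if and only if \emph{every}~$\tau$ with
$L_s^\tau(q)=q(s)$ satisfies \eqref{eq:exact}. For $r\ge r_0$, the set
$E_r$ is thus again determined by $E_r\cap T$. The descent in the proof
of Lemma~\ref{lem:max}, stopped once the index is at most~$r_0$, shows
that $R=r_0+nc$ will do.\qed
\end{proof}

\begin{theorem}\label{thm:all}
Quantile queries with quantifier $\AllP_{>p}$ or $\AllP_{\ge p}$ can be
evaluated in exponential time.
\end{theorem}

\begin{proof}
Follow the proof of Theorem~\ref{thm:ex}, with Lemma~\ref{lem:min} in
place of Lemma~\ref{lem:max}.\qed
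\end{proof}

\subsection{A pseudo-polynomial algorithm for Markov chains}

Here time is measured in arithmetic operations and comparisons. The bound
in \cite{UB} must be read in the same way, since it allows time polynomial
in $\log r$ for computing~$x_r$, whose entries can have $\Omega(r)$
digits. We claim no pseudo-polynomial bound on the number of bit
operations.

\begin{theorem}\label{thm:mc}
On a Markov chain with natural rewards, a quantile query can be evaluated
in time polynomial in $c$, $|\M|$ and the length of~$p$.
\end{theorem}

\begin{proof}
If $c=0$, replace it by~$1$. There is only one scheduler, so we may regard
the query as existential. For $r\ge0$, Lemma~\ref{lem:eq} gives
\[
x_r(s)=\Prob_s(Z\U B)+\sum_{t\in T}\Prob_s(Z\U t)\,x_{r-\rew(t)}(t^+),
\]
with coefficients computable by (F1). The vectors
$z_r=(1,x_r,\dots,x_{r-c+1})$ therefore satisfy $z_r=Cz_{r-1}$ for an
explicit matrix~$C$ of dimension $c|S|+1$, and $z_{-1}=(1,0,\dots,0)$.
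Repeated squaring yields $z_r=C^{r+1}z_{-1}$ with $O(\log(r+2))$ matrix
products. In the proof of Theorem~\ref{thm:ex}, use this method and a
binary search over $\{0,\dots,R\}$. This takes $O(\log^2(R+2))$ matrix
products, which is a polynomial number because $R$ is short.\qed
\end{proof}

\section{Conclusions}\label{sec:concl}

Once toll states have a single successor, the results of \cite{UB} follow
from equations \eqref{eq:toll} and~\eqref{eq:free} together with the
concavity estimate of Lemma~\ref{lem:conv}. The same tools show that every
quantile query $Q(a\U_{\le?}b)$ can be evaluated in exponential time,
whatever its quantifier, comparison and threshold. They do not settle
whether Theorem~\ref{thm:mc} remains true when bit operations are counted.

\end{document}
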